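\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wdt}{wd}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\renewcommand{\epsilon}{\varepsilon}

\title{Anomalous cw-expansive homeomorphisms\\ from a collapsed fan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, explicit proof of Artigue's theorem that a cw-expansive homeomorphism of the genus two surface can have a fixed point with a connected, non-locally connected local stable set. The example we obtain is also transitive.
\end{abstract}

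\section{Introduction}

The expansive homeomorphisms of a compact surface $S$ were classified by Hiraide \cite{Hi} and Lewowicz \cite{L}: up to conjugacy, they are the pseudo-Anosov maps. Expansivity asks that any two distinct points be separated a definite distance by some iterate. Kato \cite{Ka} weakened this condition by testing it on continua (compact connected sets) instead of pairs of points. A homeomorphism $f\colon S\to S$ is \emph{cw-expansive} if, for some $\eta>0$, every continuum $C$ with more than one point has an iterate $f^n(C)$, $n\in\Z$, of diameter greater than $\eta$.

The classification rests on the study of the \emph{local stable sets}
\[
 W^s_\epsilon(p)=\{z\in S:\dist(f^n(z),f^n(p))\leq\epsilon\text{ for all }n\geq0\}.
\]
One of its main steps shows that the component of $p$ in this set is locally connected. Artigue \cite{Ar} discovered that this step fails for cw-expansive homeomorphisms of the genus two surface. He builds an anomalous saddle in the plane, inserts it in a derived from Anosov diffeomorphism, and glues the result to the inverse of another such diffeomorphism, as in \cite{APV}. Cw-expansivity comes from a last $C^0$ perturbation, which is not given explicitly and which puts the stable and unstable sets in general position. A general perturbation theorem of this kind was later proved by a Baire category argument in \cite{ArGen}. Sarmiento, Danton and Val\'erio \cite{SDV} extended the example to every genus, with the same scheme and the same last step.

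Our aim is to prove Artigue's theorem without derived from Anosov maps, gluing or general position. We modify a linear Anosov map by explicit formulas, and deduce cw-expansivity from two inequalities between the widths and heights of continua. Only elementary topology and the lifting criterion for covering spaces are used.

\section{The example}

We first define a Lipschitz map $c$ that collapses a non-locally connected fan to a point, but does not shorten vertical segments too much. If $A$ is a strong enough Anosov map then $Ac$ has no orbit of small non-trivial continua. Next we turn $Ac$ into a homeomorphism of the torus by spreading the collapse over infinitely many iterates. A branched covering then gives genus two.

Three ideas are borrowed. Placing shrinking copies of a continuum along the stable axis of a saddle is due to Artigue \cite{Ar,Ar3}. The passage from $Ac$ to a homeomorphism is an explicit substitute for the inverse limit method of Brown \cite{Br} and Barge and Martin \cite{BM}. Branched coverings of the torus were used by O'Brien and Reddy \cite{OR} to obtain expansive homeomorphisms. We need no result from these papers.

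\subsection{Collapsing a fan}

Let $K=\{1\}\cup\{1+2^{-j}:j\geq0\}$. Define a triangle and a fan inside it (Figure \ref{figFan}) by
\[
 \Delta=\{(x,y):0\leq x\leq 2y\leq2\},\qquad
 V=\{(y/k,y):k\in K,\ 0\leq y\leq\tfrac12\}.
\]
The fan minus its vertex is homeomorphic to $K\times(0,\frac12]$, so it is not locally connected.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.3]
\draw (0,0)--(0,1)--(2,1)--cycle;
\foreach \k in {2,1.5,1.25,1.125,1.06,1.03,1}
  {\draw[very thin] (0,0)--({0.5/\k},0.5);}
\node at (1,0.8) {$\Delta$};
\node at (0.38,0.62) {$V$};
\begin{scope}[xshift=2.7cm]
\draw (-0.3,0)--(1.3,0);
\fill (0,0) circle (0.015);
\node[below] at (0,0) {$0$};
\foreach \a in {1.3,0.55,0.23,0.1,0.04}
  {\foreach \k in {2,1.5,1.25,1.125,1.06,1.03,1}
    {\draw[very thin] (\a,0)--({\a+0.4*\a/\k},{0.6*\a});}}
\end{scope}
\end{tikzpicture}
\caption{The fan $V$ (left) and the stable set that it will produce (right, not to scale).}
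\label{figFan}
\end{figure}

For $t\in[0,1]$ and $z=(x,y)\in\Delta$ put
\[
 \rho(z)=\min_{k\in K}|y-kx|,\qquad
 v_t(z)=\max\{\rho(z),\,2y-1,\,ty\}.
\]
Define $c_t\colon\R^2\to\R^2$ by
\[
 c_t(z)=\frac{v_t(z)}{y}\,z\quad\text{if }z\in\Delta\setminus\{0\},
 \qquad c_t(z)=z\quad\text{otherwise}.
\]
Thus $v_t$ is the second coordinate of $c_t$ on $\Delta$. We write $c=c_0$, $v=v_0$ and $\Delta_t=\{(x,y)\in\Delta:y\leq t\}$.

\begin{lem}\label{lemFan}
Each $c_t$ is continuous, $c_1$ is the identity, and:
\begin{enumerate}
\item $c_t$ is a homeomorphism for $t>0$, and $V$ is the only fiber of $c$ with more than one point;
\item $c_t(z)=tz$ for $z\in V$;
\item if $t'<t$ then $c_{t'}c_t^{-1}$ maps $\Delta_t$ into itself and is the identity outside $\Delta_t$.
\end{enumerate}
\end{lem}

\begin{proof}
The triangle is the union of the segments $\{y(s,1):0\leq y\leq1\}$ with $s\in[0,2]$. On each of them $c_t$ acts by
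\[
 y\mapsto\max\{ay,2y-1\},\qquad\text{where }a=\max\{\rho(s,1),t\}.
\]
Here $a\leq1$ because $\rho(s,1)\leq|1-s|$, and $a=1$ if $s=0$, $s=2$ or $t=1$. This map of $[0,1]$ is an increasing homeomorphism if $a>0$, and the identity if $a=1$. If $a=0$ it collapses $[0,\frac12]$ to $0$ and is strictly increasing on $[\frac12,1]$. Hence $c_t$ fixes $\partial\Delta$ pointwise and $\|c_t(z)\|\leq\|z\|$. Continuity and the first two items follow.

For the third one, let $z\in\Delta$. If $v_t(z)\leq t$ then $v_{t'}(z)\leq t$. If $v_t(z)>t$ then the maximum defining $v_t(z)$ is not attained by $ty$, so $c_{t'}(z)=c_t(z)$.
\end{proof}

The \emph{width} $\wdt(C)$ and the \emph{height} $\hgt(C)$ of a plane continuum $C$ are the lengths of its projections on the horizontal and the vertical axis.

\begin{lem}\label{lemVert}
The map $c$ is Lipschitz, and $\hgt(I)\leq24\hgt(c(I))$ for every vertical segment $I$.
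\end{lem}

\begin{proof}
The function $v$ is Lipschitz on $\Delta$ and $0\leq v\leq y$. At two points $z=y(s,1)$ and $z'=y'(s',1)$ of $\Delta$, the first coordinates of $c$ differ by
\begin{align*}
 |sv(z)-s'v(z')|&\leq y|s-s'|+2|v(z)-v(z')|\\
 &\leq|sy-s'y'|+2|y-y'|+2|v(z)-v(z')|.
\end{align*}
So $c$ is Lipschitz on $\Delta$, and therefore on $\R^2$.

Let $I=\{x\}\times[a,a+3\ell]$ with $\ell>0$. We may assume that $x>0$, as otherwise $c$ fixes $I$. Note that $\rho(x,y)=\dist(y,xK)$. If $a+\ell\leq x$ then $(a,a+\ell)$ misses $xK$. If not, then $b=a+2\ell-x>\ell$, and $(a+2\ell,a+3\ell)$ lies in $(x+b,x+2b)$, which contains at most one point of $xK$. In both cases $[a,a+3\ell]$ contains an open interval $J$ of length $\ell/2$ that misses $xK$.

At each $y\in J$, the second coordinate of $c(x,y)$ is one of
\[
 y,\qquad 2y-1,\qquad y-\alpha,\qquad\beta-y,
\]
where $\alpha,\beta$ do not depend on $y$. These four functions have slopes of absolute value at least $1$. So $J$ is covered by four intervals of length at most $\hgt(c(I))$, namely their preimages of the vertical projection of $c(I)$. Hence $\ell/2\leq4\hgt(c(I))$.
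\end{proof}

\subsection{An anomalous variation of a linear Anosov map}
\label{secTorus}

The matrix $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ has orthogonal eigenvectors. After a rotation and a rescaling, it acts on a torus $\T=\R^2/\Lambda$, where $\Lambda$ is a square lattice of side $10$, and its positive powers have the form
\[
 A(x,y)=(x/\lambda,\lambda y),\qquad\lambda>1.
\]
Let $B_r$ be the closed disc of radius $r$ about the origin. For $r\leq4$ we regard it also as a subset of $\T$.

From now on we move $\Delta$, $\Delta_t$, $V$ and the maps $c_t$ one unit to the right, keeping their names. The vertex of the fan is now $(1,0)$, and $\Delta$ is interior to $B_4$. We also repeat $c$ on each translate of $\Delta$ by $\Lambda$. Lemma \ref{lemVert} remains true, because a segment that meets two translates is longer than $7$, while $c$ changes second coordinates by at most $1$. Let $L\geq1$ be a Lipschitz constant for $c$, and fix any power $A$ with
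\begin{equation}\label{eqLambda}
 \lambda>73L^2.
\end{equation}

\begin{lem}\label{lemOrbit}
Let $C_n$, $n\in\Z$, be plane continua with $C_{n+1}=Ac(C_n)$. If their diameters are bounded then each $C_n$ is a point.
\end{lem}

\begin{proof}
Let $D=\sup_n\diam(C_n)$. For every $n$,
\begin{equation}\label{eqW}
 \wdt(C_n)=\wdt(c(C_{n-1}))/\lambda\leq LD/\lambda.
\end{equation}
Take a vertical segment $I$ that meets $C_n$ and has the same vertical projection. Each point of $I$ is within $\wdt(C_n)$ of $C_n$, so Lemma \ref{lemVert} gives
\begin{equation}\label{eqH}
 \hgt(C_n)\leq24\bigl(\hgt(c(C_n))+2L\wdt(C_n)\bigr)\leq24(1+2L^2)D/\lambda,
\end{equation}
where we used $\hgt(c(C_n))=\hgt(C_{n+1})/\lambda$. Adding \eqref{eqW} and \eqref{eqH} we get $D\leq73L^2D/\lambda$. By \eqref{eqLambda}, $D=0$.
\end{proof}

Now we spread the collapse along the orbit of the vertex. For $n\geq0$ let $t_n=\lambda^{-2n}$ and
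\[
 R_n=A^n(\Delta_{t_n})\subset[\lambda^{-n},3\lambda^{-n}]\times[0,\lambda^{-n}].
\]
These triangles are pairwise disjoint and converge to the origin, and $R_0=\Delta$. Define
\begin{align*}
 \phi&=A^n\,c_{t_{n+1}}c_{t_n}^{-1}\,A^{-n}&&\text{on }R_n,\ n\geq0,\\
 \pi&=A^n\,c\,c_{t_n}^{-1}\,A^{-n}&&\text{on }R_n,\ n\geq1.
\end{align*}
Repeat both maps on the translates of these triangles by $\Lambda$, and let them be the identity elsewhere. By Lemma \ref{lemFan}, each formula maps $R_n$ into itself and fixes its boundary pointwise, and the first one is a homeomorphism of $R_n$. Since the triangles shrink to a point, $\pi$ is continuous and $\phi$ is a homeomorphism. Both move points a bounded distance. Our example on the torus is induced by
\[
 g=A\phi.
\]
We use the same letters for these plane maps and for the maps they induce on $\T$.

The fan $V_n=A^nc_{t_n}(V)\subset R_n$ consists of the points
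\begin{equation}\label{eqVn}
 \lambda^{-n}\,(1+t_ny/k,\ y),\qquad k\in K,\ 0\leq y\leq\tfrac12.
\end{equation}
By construction $g$ maps $V_n$ onto $V_{n+1}$, preserving the parameters $k$ and $y$. By Lemma \ref{lemFan}, the fibers of $\pi$ with more than one point are the fans $V_n$, $n\geq1$, and their translates by $\Lambda$.

\begin{lem}\label{lemSemi}
We have $\pi g=Ac\,\pi$.
\end{lem}

\begin{proof}
We argue modulo translations by $\Lambda$. The map $A^{-1}\pi A$ equals $A^nc\,c_{t_{n+1}}^{-1}A^{-n}$ on $A^{-1}(R_{n+1})\subset R_n$, for $n\geq0$, and is the identity elsewhere. By item 3 of Lemma \ref{lemFan}, this formula holds on the whole of $R_n$. Thus $A^{-1}\pi A\phi$ equals $A^nc\,c_{t_n}^{-1}A^{-n}$ on $R_n$, for $n\geq0$, and is the identity elsewhere. This is the map $c\pi$, because $\pi$ is the identity on $R_0$ and $c$ is the identity outside $R_0$.
\end{proof}

\begin{prop}\label{propCw}
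A plane continuum whose iterates by $g$ have bounded diameters is a point. Consequently $g\colon\T\to\T$ is cw-expansive.
\end{prop}

\begin{proof}
Let $C$ be such a continuum. By Lemmas \ref{lemSemi} and \ref{lemOrbit}, $\pi(g^n(C))$ is a point for every $n\in\Z$. If $C$ is not a point then, after a translation by $\Lambda$, it lies in some $V_m$. So $g^{-m}(C)\subset V_0$. But $\pi$ is the identity on $V_0$, so $g^{-m}(C)$ is a point, a contradiction.

Now suppose that all the iterates of a continuum in $\T$ have diameter at most $1$. The preimage of each of them in $\R^2$ is a discrete union of isometric copies. By connectedness, the iterates of one copy are again such copies, and the first statement applies.
\end{proof}

\begin{prop}\label{propStable}
For all small $\epsilon>0$, the local stable set $W^s_\epsilon(0)$ of $g\colon\T\to\T$ is connected and not locally connected.
\end{prop}

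\begin{proof}
Let $X=[-1,1]\times\{0\}$ and $E=X\cup\bigcup_{n\geq0}V_n$. Note that $\phi$ and $\pi$ fix $X$ pointwise. Take $\epsilon<1$ so small that $\pi(B_\epsilon)\subset B_{1/\lambda}$. We claim that
\[
 W^s_\epsilon(0)=E\cap B_\epsilon.
\]
By \eqref{eqVn}, $g$ maps $E$ into itself without increasing norms, which gives one inclusion. Conversely, let $z\in W^s_\epsilon(0)$ and $z_n=\pi(g^n(z))\in B_{1/\lambda}$ for $n\geq0$. As $c$ is the identity on this disc, $z_{n+1}=A(z_n)$ in $\T$. The same holds in $\R^2$, since both sides lie in $B_1$. So the forward $A$-orbit of $z_0$ is bounded, and $z_0\in X$. Then $\pi(z)=z_0=\pi(z_0)$, so either $z=z_0$ or $z$ lies in a fan $V_n$. This proves the claim.

By \eqref{eqVn}, the norm increases along each segment of $V_n$ starting from its vertex, which is in $X$. Hence every point of $E\cap B_\epsilon$ is joined to $X\cap B_\epsilon$ inside $E\cap B_\epsilon$, and this set is connected. For $n$ large, $V_n\setminus X$ is an open subset of $E\cap B_\epsilon$ homeomorphic to $K\times(0,\frac12]$. Therefore $E\cap B_\epsilon$ is not locally connected.
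\end{proof}

\subsection{The homeomorphism of the genus two surface}

\begin{teo}[Artigue \cite{Ar}]\label{mainteo}
The closed orientable surface of genus two has a cw-expansive homeomorphism $f$ with a fixed point $p$ such that, for all small $\epsilon>0$, the set $W^s_\epsilon(p)$ is connected and not locally connected.
\end{teo}

\begin{proof}
Let $q_1,q_2$ be two of the three points of order two of $\T$. They lie outside $B_4$. Cut two copies of $\T$ along an arc from $q_1$ to $q_2$ and join them crosswise. This gives a double covering $P\colon S\to\T$ branched over $q_1$ and $q_2$. The surface $S$ is orientable with Euler characteristic $-2$, so it has genus two. Fix $p\in P^{-1}(0)$, and a Riemannian metric on $S$ for which $P$ maps the unit ball about $p$ isometrically onto $B_1$.

Some power of our toral automorphism fixes $q_1$ and $q_2$. It permutes the finitely many subgroups of index two of the fundamental group of $\T\setminus\{q_1,q_2\}$ based at $0$. So a further power preserves the subgroup associated with $P$, and lifts to a homeomorphism fixing $p$, which extends over the two branch points. Thus we can choose the power $A$ of Section \ref{secTorus} so that it satisfies \eqref{eqLambda} and has such a lift $\tilde A\colon S\to S$.

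Let $\tilde\phi$ act as $\phi$ on each of the two discs of $P^{-1}(B_4)$ and as the identity elsewhere. Then $f=\tilde A\tilde\phi$ is a homeomorphism with $f(p)=p$ and $Pf=gP$.

If all the iterates of a continuum $C\subset S$ are small enough, then $P(C)$ is a point, by Proposition \ref{propCw} and the uniform continuity of $P$. Since $P$ has finite fibers, $C$ is a point. So $f$ is cw-expansive. Finally, $P$ is an isometric conjugacy between $f$ near $p$ and $g$ near $0$. For small $\epsilon$ it maps $W^s_\epsilon(p)$ homeomorphically onto $W^s_\epsilon(0)$, and Proposition \ref{propStable} completes the proof.
\end{proof}

We close with a property of the example that is not needed for the theorem. The examples of \cite{Ar,SDV} have wandering points, and Artigue asked in \cite{Ar} whether a transitive one exists.

\begin{prop}
The homeomorphism $f$ has a dense orbit.
\end{prop}

\begin{proof}
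Since $\phi$ moves points a bounded distance, the forward $g$-iterates of a plane continuum have bounded widths, and the backward ones have bounded heights. Call the continuum \emph{tall} if its forward iterates have unbounded heights, and \emph{wide} if its backward iterates have unbounded widths. By Proposition \ref{propCw}, each non-trivial continuum is tall or wide.

Every non-empty open set contains continua of both kinds. Indeed, it contains a disc on which $\pi$ is injective, and hence open. So it contains arcs that $\pi$ maps onto a vertical and onto a horizontal segment. The proof of Lemma \ref{lemOrbit} applies to a sequence $(C_n)_{n\geq0}$ with $\wdt(C_0)=0$, and to a sequence $(C_n)_{n\leq0}$ with $\hgt(C_0)=0$, because the one missing bound is then trivial. Hence the first arc is tall and the second is wide.

Given a tall and a wide continuum, take a very high forward iterate of the first and a very wide backward iterate of the second. Translate one of them by $\Lambda$ so that the centers of their bounding rectangles are within distance $10$. These rectangles then form a cross, so the two continua meet. It follows that every non-trivial continuum of $\T$ has a dense $g$-orbit (apply the above to a lift of a small non-trivial subcontinuum).

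Suppose that a non-empty $f$-invariant open set $U\subset S$ is not dense. Then $\partial U$ separates $S$. A totally disconnected compact set cannot separate a surface, so $\partial U$ contains a non-trivial continuum. So does $P(\partial U)$, which is $g$-invariant and nowhere dense, a contradiction. Thus every such $U$ is dense, and Baire's theorem gives a dense orbit.
\end{proof}

The construction does not answer the other question of \cite{Ar}, whether an example can be smooth. It is also remarked there that the original example is countably expansive, that is, for some $\eta>0$ only countably many orbits stay $\eta$-close to any given one. Can a transitive example have this property?

\begin{thebibliography}{99}

\bibitem{Ar} A. Artigue, \emph{Anomalous cw-expansive surface homeomorphisms}, Discrete Contin. Dyn. Syst. \textbf{36} (2016), 3511--3518. arXiv:1509.02756.

\bibitem{Ar3} A. Artigue, \emph{An expansive homeomorphism of a 3-manifold with a local stable set that is not locally connected}, arXiv:1801.08803.

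\bibitem{ArGen} A. Artigue, \emph{Generic surface homeomorphisms are almost continuum-wise expansive}, arXiv:2504.00168.

\bibitem{APV} A. Artigue, M. J. Pacifico and J. L. Vieitez, \emph{N-expansive homeomorphisms on surfaces}, arXiv:1311.5505.

\bibitem{BM} M. Barge and J. Martin, \emph{The construction of global attractors}, Proc. Amer. Math. Soc. \textbf{110} (1990), 523--525.

\bibitem{Br} M. Brown, \emph{Some applications of an approximation theorem for inverse limits}, Proc. Amer. Math. Soc. \textbf{11} (1960), 478--483.

\bibitem{Hi} K. Hiraide, \emph{Expansive homeomorphisms of compact surfaces are pseudo-Anosov}, Osaka J. Math. \textbf{27} (1990), 117--162.

\bibitem{Ka} H. Kato, \emph{Continuum-wise expansive homeomorphisms}, Canad. J. Math. \textbf{45} (1993), 576--598.

\bibitem{L} J. Lewowicz, \emph{Expansive homeomorphisms of surfaces}, Bol. Soc. Brasil. Mat. \textbf{20} (1989), 113--133.

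\bibitem{OR} T. O'Brien and W. Reddy, \emph{Each compact orientable surface of positive genus admits an expansive homeomorphism}, Pacific J. Math. \textbf{35} (1970), 737--741.

\bibitem{SDV} A. Sarmiento, D. Danton and V. Pardini Val\'erio, \emph{Anomalous cw-expansive homeomorphisms on compact surfaces of higher genus}, arXiv:2512.24904.

\end{thebibliography}
\end{document}
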